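\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Cantor-Moran measures and no-overlap]{The spectrality of Cantor-Moran measures and the integral no-overlap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral measure; Moran measure; Hadamard triple; Equi-positivity; No-overlap condition}

\begin{abstract}
Let $\mu$ be the Cantor-Moran measure generated by Hadamard triples $\{(p_n,\D_n,L_n)\}$ on $\R$, with no bound on $\#\D_n$. Suppose that $\sup_n\{|d|/p_n:d\in\D_n\}<\infty$ and that the digits beyond each level are coprime. We prove that $\mu$ is spectral if and only if each of its rescaled tails is singular with respect to all its nonzero integer translates. The sufficiency holds far more generally, and shows that $\mu$ is always spectral when $\D_n\subset\{0,1,\dots,p_n-1\}$. In the absolutely continuous case we characterize spectrality without the coprimality assumption. Finally, we exhibit singularly continuous measures with $\gcd\D_n=1$ which are not spectral, and others which are spectral but have no equi-positive sequence of tails.
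\end{abstract}

\maketitle

\section{\bf Introduction}

A Borel probability measure $\mu$ on $\R$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$, and $\Lambda$ is then a \emph{spectrum} of $\mu$. The subject began with Fuglede's conjecture \cite{Fug} that normalized Lebesgue measure on a set is spectral exactly when the set tiles by translations. Jorgensen and Pedersen \cite{JP} discovered that singularly continuous measures can be spectral too. Most known examples are built from the following objects.

\begin{defi}
Let $p\ge2$ be an integer and let $D,L\subset\Z$ satisfy $2\le\#D=\#L<\infty$. Then $(p,D,L)$ is a Hadamard triple if the matrix $(\#D)^{-1/2}[e^{2\pi i dl/p}]_{d\in D,\,l\in L}$ is unitary.
\end{defi}

A single Hadamard triple generates a spectral self-similar measure \cite{LW,DHL}. Following Strichartz \cite{Str00}, one considers a sequence $\{(p_n,\D_n,L_n)\}$ of Hadamard triples and the measures
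\begin{equation}\label{eq:nu}
\nu_n=\delta_{p_{n+1}^{-1}\D_{n+1}}*\delta_{(p_{n+1}p_{n+2})^{-1}\D_{n+2}}*\cdots,\qquad n\ge0,
\end{equation}
where $\delta_A$ is the uniform probability measure on a finite set $A$. We call $\mu=\nu_0$ the \emph{Cantor-Moran measure} and $\nu_n$ its \emph{tails}. These measures exist, and have uniformly bounded supports, when
\begin{equation}\label{eq:B}
\sup_n\{p_n^{-1}|d|:d\in\D_n\}<\infty.
\end{equation}

An, Fu and Lai \cite{AFL} call a subsequence $\{\nu_{n_j}\}$ \emph{equi-positive} if $\sup_{k\in\Z}|\widehat{\nu_{n_j}}(x+k)|$ is bounded below by a positive constant independent of $j$ and $x$. They showed that, under \eqref{eq:B}, such a subsequence yields a spectrum in $\Z$, and they obtained the following result.

\begin{thmx}[\cite{AFL}]\label{thmA}
If $\D_n\subset\{0,1,\dots,p_n-1\}$ for all $n$ and $\liminf_n\#\D_n<\infty$, then $\mu$ is spectral.
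\end{thmx}

For $\#\D_n\to\infty$ they left open an extreme case, in which $\nu_n\to\frac12(\delta_0+\delta_1)$. Liu, Lu and Zhou treated digits outside $[0,p_n)$. Put
$$h_n=\gcd\bigcup_{j>n}(\D_j-\D_j).$$

\begin{thmx}[\cite{LLZ}]\label{thmB}
Assume \eqref{eq:B} and $\sup_n\#\D_n<\infty$. An equi-positive subsequence exists if and only if $p_n>\#\D_n$ for infinitely many $n$, or $h_n=1$ for all $n$. In this case $\mu$ has a spectrum in $\Z$.
\end{thmx}

The method of equi-positivity has been extended to non-compact supports by Li, Miao and Wang \cite{LMW}, and to spectral eigenvalues by Miao and Zhao \cite{MZ26}. For unbounded $\#\D_n$, Miao and Zhao \cite{MZ} proved spectrality under their remainder bounded condition, provided that a subsequence of the digit sets also satisfies a partial concentration condition. All these results give sufficient conditions for spectrality, which leads to the following question.

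\medskip
\noindent{\bf Question:} Which Cantor-Moran measures are spectral when $\#\D_n$ is arbitrary?
\medskip

We answer it under \eqref{eq:B} and the normalization $h_n\equiv1$: the measure $\mu$ is spectral if and only if no tail overlaps a nonzero integer translate of itself (Theorem \ref{thm2}). The sufficiency needs neither assumption, only that the tails do not dissipate (Theorem \ref{thm1}). It removes the cardinality hypothesis from Theorem \ref{thmA} and the concentration hypothesis from the result of \cite{MZ} just quoted. Without the normalization we settle the absolutely continuous case (Theorem \ref{thm3}). One singular case remains open, and it is described at the end of Section \ref{sec2}.

According to \cite{LLZ}, Conjecture 9.3 of \cite{AFL} predicts that spectrality and equi-positivity are equivalent when $\gcd\D_n\equiv1$. Proposition \ref{propEx} shows that they are not. It also shows that $\gcd\D_n\equiv1$ and \eqref{eq:B} do not imply spectrality, even for singular measures.

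There are two main difficulties.

$\bullet$ Pointwise lower bounds for $\widehat{\nu_n}$ are not available. We average over all translates of the set $L$, and prove that some translate captures a fixed proportion of the norm of any given function. A greedy construction then gives a spectrum. Changing $L$ modulo $p$ is a device from \cite{DHL,AFL}, and the averaged estimate is akin to the Fourier asymptotics of Strichartz \cite{Str90}.

$\bullet$ For the necessity we must exclude spectra of completely unknown structure. Kummer theory reduces the problem to rational frequencies. We then multiply the digit sets by suitable integers, which preserves orthogonality and turns an overlap into a contradiction. This dilation is modelled on Tijdeman's theorem for tilings \cite{Tij}. Galois conjugation was used in a different way by Fu and Song \cite{FS} to prove that spectra of finite sets of integers are rational.

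Section \ref{sec2} contains the notation and the main results, and Section \ref{sec3} studies overlaps. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} treats digits with a common divisor, and Section \ref{sec7} gives the examples.

\section{\bf Preliminaries and main results}\label{sec2}

\subsection{\textit{Preliminaries}}
Write $e(x)=e^{2\pi ix}$, $e_\lambda(x)=e(\lambda x)$ and $\widehat\mu(\xi)=\int e_\xi\,d\mu$. In a Hadamard triple $(p,D,L)$ the elements of $D$, and those of $L$, are distinct modulo $p$. One may translate $D$ or $L$, or change their elements modulo $p$. In particular we take $0\in L_n$. For $0\le m\le n$ put
$$P_{m,n}=p_{m+1}\cdots p_n,\qquad P_n=P_{0,n},\qquad \D_{m,n}=\sum_{m<j\le n}P_{j,n}\D_j .$$
For $m<n$, the triple $(P_{m,n},\D_{m,n},\sum_{m<j\le n}P_{m,j-1}L_j)$ is again a Hadamard triple, and $M_{m,n}:=\#\D_{m,n}=\prod_{m<j\le n}\#\D_j$.

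We always assume that $\mu$ exists. Equip $\Omega_m=\prod_{j>m}\D_j$ with the product of the uniform measures. By L\'evy's equivalence theorem, the series
$$\pi_m(\omega)=\sum_{j>m}\frac{d_j}{P_{m,j}},\qquad\omega=(d_j)\in\Omega_m,$$
converges almost surely, and its law is $\nu_m$. For $m<n$ we regard functions on $\Omega_n$ as functions on $\Omega_m$. Then
$$P_{m,n}\pi_m(\omega)=d+\pi_n(\omega)\quad\text{with}\quad d=\sum_{m<j\le n}P_{j,n}d_j\in\D_{m,n}.$$
The set of $\omega$ with a given $d$ is the \emph{cylinder} of $d$. We let $\mu_{>n}$ be the law of $\pi_n/P_n$, which tends weakly to $\delta_0$.

Whenever \eqref{eq:B} is assumed, we translate the digit sets so that $\min\D_n=0$, which only translates the measures $\nu_n$. We then put $T_n=\pi_n(\Omega_n)=\operatorname{spt}\nu_n$ and fix an integer $C\ge1$ with $T_n\subset[0,C]$ for all $n$. Thus $\D_n\subset[0,Cp_n]$.

\begin{defi}[\textit{INC}]
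The sequence $\{(p_n,\D_n)\}$ satisfies the Integral No-overlap Condition (INC) if $\nu_n$ and $\nu_n*\delta_k$ are mutually singular for all $n\ge0$ and all $k\in\Z\setminus\{0\}$.
\end{defi}

It suffices to check this for large $n$. Indeed, after dilation by $p_{n+1}$, the measures $\nu_n$ and $\nu_n*\delta_k$ are averages of translates of $\nu_{n+1}$ by the disjoint sets $\D_{n+1}$ and $\D_{n+1}+kp_{n+1}$.

\subsection{\textit{Spectrality of Cantor-Moran measures}}
Throughout, $\{(p_n,\D_n,L_n)\}$ is a sequence of Hadamard triples. The hypothesis of the first theorem is much weaker than \eqref{eq:B}. For example, it holds if some subsequence of $\{\nu_n\}$ is tight.

\begin{thm}\label{thm1}
Suppose that
\begin{equation}\label{eq:ND}
\theta:=\limsup_{n\to\infty}\,\sup_{x\in\R}\nu_n([x,x+1])>0.
\end{equation}
Then every $\nu_n$, $n\ge0$, has a spectrum in $\Z$ if and only if INC holds.
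\end{thm}

\begin{cor}\label{corRBC}
If $\sum_n\#(\D_n\setminus[0,p_n))/\#\D_n<\infty$, then $\mu$ exists and has a spectrum in $\Z$. In particular, this is so whenever $\D_n\subset\{0,1,\dots,p_n-1\}$ for all $n$.
\end{cor}

The summability assumption here is the remainder bounded condition of \cite{MZ}. Our main theorem is the following.

\begin{thm}\label{thm2}
Assume \eqref{eq:B} and $h_n=1$ for all $n$. Then the following statements are equivalent:

(i) $\mu$ is a spectral measure;

(ii) $\mu$ has a spectrum in $\Z$;

(iii) INC holds;

(iv) for all integers $m\ge0$, $k\ne0$ and $c$,
$$\lim_{n\to\infty}\frac{\#\big(\D_{m,n}\cap(\D_{m,n}+kP_{m,n}+c)\big)}{\#\D_{m,n}}=0.$$
\end{thm}

In general $h_n$ divides $h_{n+1}$, so $h=\lim_nh_n\in\mathbb N\cup\{\infty\}$ exists. If $h<\infty$, then $(p_n,h^{-1}\D_n,hL_n)$ is a Hadamard triple for large $n$, and we consider two conditions:

\smallskip
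(a) $\{(p_n,h^{-1}\D_n)\}_{n>m}$ satisfies INC for all large $m$;

(b) $\D_{0,m}\subset h\Z$ for all large $m$.

\begin{thm}\label{thm3}
Assume \eqref{eq:B}.

(i) If $h=\infty$, then $\mu$ is spectral.

(ii) If $h<\infty$, then {\rm(a)} is necessary for $\mu$ to be spectral, and {\rm(a)} together with {\rm(b)} is sufficient.

(iii) If $p_n=\#\D_n$ for all large $n$, then $h<\infty$, and $\mu$ is spectral if and only if {\rm(a)} and {\rm(b)} hold.
\end{thm}

Part (iii) is precisely the absolutely continuous case; see \cite{LLZ,MZ26}. In the setting of Theorem \ref{thmB} the classification is now complete.

\begin{cor}\label{corDBC}
Assume \eqref{eq:B} and $\sup_n\#\D_n<\infty$. Then $\mu$ is spectral if and only if either $p_n>\#\D_n$ for infinitely many $n$, or {\rm(b)} holds. If $p_n=\#\D_n$ for all $n$, then $\mu$ is spectral if and only if it is the normalized Lebesgue measure on a translational tile.
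\end{cor}

The last assertion requires no uniqueness of tilings, in contrast with the corresponding theorem of \cite{LLZ}. The next result shows that Theorem \ref{thmB} fails once the bound on $\#\D_n$ is dropped.

\begin{prop}\label{propEx}
Let $M_n\ge3$ be integers, $p_n=2M_n$, and
$$\D_n=\{r+\epsilon_rp_n:0\le r<M_n\},$$
where $\epsilon_r\in\{0,1\}$ is the parity of $r$. These are the digit sets of Hadamard triples satisfying \eqref{eq:B} and $\gcd\D_n=1$, and $\mu$ is singularly continuous. Moreover:

(i) $\mu$ is spectral if and only if $\sum_n1/M_n=\infty$;

(ii) if $M_n\to\infty$, then $\{\nu_n\}$ has no equi-positive subsequence.
\end{prop}

\noindent\textbf{Remark}: Under \eqref{eq:B}, the results above decide spectrality except when all of the following occur: $\mu$ is singular, $\#\D_n$ is unbounded, $1<h<\infty$, condition (a) holds, and both (b) and INC fail. We do not know a criterion in that case.

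\section{\bf Overlaps and carries}\label{sec3}

Let $\omega=(d_j)$ and $\omega'=(d_j')$ be points of $\Omega_m$ at which $\pi_m$ converges, and put
$$u_j=d_j-d_j',\qquad c_j=\pi_j(\omega)-\pi_j(\omega').$$
Then
\begin{equation}\label{eq:carry}
u_j=p_jc_{j-1}-c_j,\qquad j>m.
\end{equation}
We call $\omega'$ a \emph{partner} of $\omega$ if $c_m\in\Z\setminus\{0\}$. In that case \emph{all the carries $c_j$ are nonzero integers}. Indeed, $c_j=0$ would give $p_j\mid u_j$, hence $u_j=0$ and $c_{j-1}=0$. Similar recursions are familiar from the theory of self-similar tiles \cite{GH}.

\begin{lem}\label{lemOverlap}
Assume \eqref{eq:B}, and let $m\ge0$ and $k\in\Z\setminus\{0\}$. The following are equivalent:

(i) $\nu_m\perp\nu_m*\delta_k$;

(ii) $\nu_m(T_m+k)=0$;

(iii) the limit in Theorem \ref{thm2}(iv) is zero for every $c\in\Z$.
\end{lem}

\begin{proof}
Clearly (ii) implies (i). Let $E\subset T_m$ be compact, and let $F_n$ be the set of $d\in\D_{m,n}$ whose cylinder meets the compact set $\pi_m^{-1}(E)$. Then $\#F_n/M_{m,n}\to\nu_m(E)$. If the cylinder of $d$ meets $\pi_m^{-1}(E+k)$, then $d\in F_n+kP_{m,n}+[-C,C]$. Hence
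\begin{equation}\label{eq:count}
\nu_m(E+k)\le\sum_{|c|\le C}\frac{\#(\D_{m,n}\cap(F_n+kP_{m,n}+c))}{M_{m,n}}.
\end{equation}
Taking $E=T_m$ shows that (iii) implies (ii). Also \eqref{eq:count} gives $\nu_m(E+k)\le(2C+1)\nu_m(E)$. By regularity, $\nu_m|_{T_m+k}\le(2C+1)\,\nu_m*\delta_k$, so (i) implies (ii).

Finally, if $d\in\D_{m,n}\cap(\D_{m,n}+kP_{m,n}+c)$, then $\pi_m$ maps the cylinder of $d$ into the closed $(|c|+C)/P_{m,n}$-neighborhood of $T_m+k$. The $\nu_m$-measure of this neighborhood tends to $\nu_m(T_m+k)$, so (ii) implies (iii).
\end{proof}

\begin{lem}\label{lemPartner}
Assume \eqref{eq:B} and suppose that INC fails. Then there are $m\ge0$ and partners $\omega,\omega'\in\Omega_m$ such that

(i) $0<|c_j|\le C$ and $\nu_j\not\perp\nu_j*\delta_{c_j}$ for all $j\ge m$;

(ii) for every integer $r>2C$, infinitely many $u_j$ are not divisible by $r$.
\end{lem}

\begin{proof}
For some $m$, the set of $\omega\in\Omega_m$ having a partner has positive measure. We remove countably many null sets from it. First remove all sets $\{\pi_j\in T_j+c\}$ with $j\ge m$, $c\in\Z$ and $\nu_j(T_j+c)=0$. By Lemma \ref{lemOverlap}, (i) then holds for every remaining $\omega$ and each of its partners.

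Suppose that $r>2C$ divides $u_j$ for all $j>J$. By \eqref{eq:carry}, $c_j\equiv p_jc_{j-1}\pmod r$. Since $|c_j|\le C$, the sequence $(c_j)_{j\ge J}$ is determined by $r$, $J$ and $c_J$. So only countably many sequences $(u_j)_{j>J}$ arise in this way. It remains to show that, for each of them, the set of $\omega$ with $d_j-u_j\in\D_j$ for all $j>J$ is null.

As the carries are nonzero and bounded, $u_j\ne0$ for infinitely many $j$. For such $j$ we have $|u_j|\ge\max\{1,p_j-C\}\ge p_j/(C+1)$. An arithmetic progression in $\D_j\subset[0,Cp_j]$ with difference $u_j$ therefore has at most $C^2+C+1$ terms. Thus $d_j-u_j\in\D_j$ has probability at most $1-(C^2+C+1)^{-1}$, and independence finishes the proof.
\end{proof}

\section{\bf Proof of Theorem \ref{thm1}}\label{sec4}

In $L^2(\Omega_m)$ we write $e_l$ for $e_l\circ\pi_m$.

\subsection{\textit{An averaged estimate}}

\begin{lem}\label{lemDense}
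If INC holds, then $\{e_l:l\in\Z\}$ spans a dense subspace of $L^2(\Omega_m)$.
\end{lem}

\begin{proof}
Let $d\ne d'$ belong to $\D_{m,n}$. Since $d\not\equiv d'\pmod{P_{m,n}}$, INC gives $\nu_n*\delta_d\perp\nu_n*\delta_{d'+kP_{m,n}}$ for every $k\in\Z$. So the map $\pi_m\bmod1$ sends the measures on different cylinders to mutually singular measures on $\R/\Z$. The indicator of each cylinder therefore agrees almost everywhere with a Borel function of $\pi_m\bmod1$. Such functions are limits of trigonometric polynomials in $L^2$.
\end{proof}

\begin{prop}\label{propCapture}
Assume \eqref{eq:ND} and INC, and put $\kappa=\theta^2/\pi^2$. For every $m\ge0$ and $f\in L^2(\Omega_m)$ there are $n>m$ and a Hadamard triple $(P_{m,n},\D_{m,n},L)$ such that
$$\sum_{l\in L}|\langle f,e_l\rangle|^2\ge\kappa\|f\|^2.$$
\end{prop}

\begin{proof}
Write $P=P_{m,n}$ and $M=M_{m,n}\le P$, and fix a Hadamard triple $(P,\D_{m,n},L^*)$. For $0\le t<P$, let $L^t$ consist of the representatives of $L^*+t$ modulo $P$ in $[-P/2,P/2)$. Each $(P,\D_{m,n},L^t)$ is a Hadamard triple, so $\{e_l\}_{l\in L^t}$ is orthonormal in $L^2(\Omega_m)$. Each integer in $[-P/2,P/2)$ lies in exactly $M$ of the sets $L^t$. With $\phi(s)=\max\{1-2|s|,0\}$, we get
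\begin{equation}\label{eq:S}
S_n(f):=\frac MP\sum_{l\in\Z}\phi\Big(\frac lP\Big)|\langle f,e_l\rangle|^2\le\frac1P\sum_{t=0}^{P-1}\sum_{l\in L^t}|\langle f,e_l\rangle|^2\le\|f\|^2.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}S_n(f)\ge2\kappa\|f\|^2.
\end{equation}
By \eqref{eq:S}, $S_n^{1/2}$ is a seminorm dominated by the norm. By Lemma \ref{lemDense} we may thus assume that $f$ is a $1$-periodic trigonometric polynomial in the variable $x=\pi_m(\omega)$.

Let $\psi(x)=\widehat\phi(x)=2\sin^2(\pi x/2)/(\pi x)^2$. Poisson summation gives
$$K_n(x):=\frac MP\sum_{l\in\Z}\phi\Big(\frac lP\Big)e(lx)=M\sum_{k\in\Z}\psi(P(x+k)),$$
whence
\begin{equation}\label{eq:kernel}
M\psi(Px)\le K_n(x)\le\frac{2M}{P^2\sin^2\pi x}.
\end{equation}
Since $K_n$ is real and even,
\begin{align*}
S_n(f)&=\iint f(x)\overline{f(x')}K_n(x-x')\,d\nu_m(x)\,d\nu_m(x')\\
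&=\iint\Big(|f(x)|^2-\frac12|f(x)-f(x')|^2\Big)K_n(x-x')\,d\nu_m(x)\,d\nu_m(x').
\end{align*}
We have $|f(x)-f(x')|^2\le C_f\sin^2\pi(x-x')$, so by \eqref{eq:kernel} the second term contributes $O(1/P)$.

In the first term, write the integral over $\Omega_m\times\Omega_m$, keep only the pairs lying in the same cylinder, and use the lower bound in \eqref{eq:kernel}. This term is then at least
$$\iint g_n(y)\psi(y-y')\,d\nu_n(y)\,d\nu_n(y'),\qquad g_n(y)=\frac1M\sum_{d\in\D_{m,n}}\Big|f\Big(\frac{d+y}P\Big)\Big|^2.$$
Here $\int g_n\,d\nu_n=\|f\|^2$ and $|g_n(y)-g_n(0)|\le C_f'\min\{1,|y|/P\}$. Because $\mu_{>n}\to\delta_0$, it follows that $\int|g_n-\|f\|^2|\,d\nu_n\to0$. Now $0\le\psi\le1/2$, and $\psi\ge2/\pi^2$ on $[-1,1]$. Hence
$$S_n(f)\ge\frac2{\pi^2}\Big(\sup_x\nu_n([x,x+1])\Big)^2\|f\|^2-o(1),$$
which proves \eqref{eq:limsup}.
\end{proof}

\subsection{\textit{Construction of the spectrum}}

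\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Suppose that $\nu_n$ has a spectrum in $\Z$, and that a positive measure $\rho$ satisfies $\rho\le\nu_n$ and $\rho*\delta_k\le\nu_n$, where $k\in\Z\setminus\{0\}$. The densities of $\rho$ and $\rho*\delta_k$ with respect to $\nu_n$ have the same coefficients in the basis. So $\rho=\rho*\delta_k$, and $\rho=0$. This proves the necessity.

Conversely, assume INC. The hypotheses pass to the tails, so it is enough to treat $\nu_0$. For $m\ge0$ and $\lambda\in\Z$, call
$$H(m,\lambda)=e_\lambda\cdot L^2(\Omega_m)\subset L^2(\Omega_0)$$
a \emph{block}. For $l\in\Z$ we have $e(P_ml\pi_0)=e(l\pi_m)$, and on the cylinder of $d\in\D_{m,n}$ this equals $e(ld/P_{m,n})\,e(l\pi_n/P_{m,n})$. Consequently, every Hadamard triple $(P_{m,n},\D_{m,n},L)$ gives an orthogonal decomposition
\begin{equation}\label{eq:split1}
H(m,\lambda)=\bigoplus_{l\in L}H(n,\lambda+P_ml).
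\end{equation}
Apply this repeatedly with the sets $L_j\ni0$. By Kolmogorov's zero-one law, $\bigcap_jH(j,\lambda)=\mathbb Ce_\lambda$. Therefore
\begin{equation}\label{eq:split2}
H(n,\lambda)=\mathbb Ce_\lambda\oplus\bigoplus_{j>n}\ \bigoplus_{l\in L_j\setminus\{0\}}H(j,\lambda+P_{j-1}l).
\end{equation}

Call $\Lambda\subset\Z$ \emph{extendable} if $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal and its orthogonal complement is an orthogonal sum of blocks. The empty set is extendable. Let $\Lambda$ be extendable, with blocks $H(m_i,\lambda_i)$, and let $f\in L^2(\Omega_0)$. Write the projection of $f$ onto the complement as $\sum_ie_{\lambda_i}f_i$ with $f_i\in L^2(\Omega_{m_i})$. Proposition \ref{propCapture} applied to $f_i$ provides a set $L^{(i)}$. Put
$$\Lambda'=\Lambda\cup\bigcup_i(\lambda_i+P_{m_i}L^{(i)}).$$
By \eqref{eq:split1} and \eqref{eq:split2}, $\Lambda'$ is extendable. Moreover $\langle f,e_{\lambda_i+P_{m_i}l}\rangle=\langle f_i,e_l\rangle$, the latter product being taken in $L^2(\Omega_{m_i})$. So passing from $\Lambda$ to $\Lambda'$ multiplies the squared distance from $f$ to the span by at most $1-\kappa$.

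Iterate this step, letting $f$ run through a countable dense subset of $L^2(\Omega_0)$ with each element taken infinitely often. The union of the resulting increasing sets gives an orthonormal basis of $L^2(\Omega_0)$. It is therefore a spectrum of $\nu_0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corRBC}]
By the Borel-Cantelli lemma, almost every $\omega$ satisfies $0\le d_j<p_j$ for all large $j$. Hence $\mu$ exists and $\nu_n([0,1])\to1$. Almost every $\omega$ also has infinitely many nonzero digits, so $\pi_j(\omega)\in(0,1]$ for all large $j$. Two points with this property cannot be partners, because their carries eventually have modulus less than $1$. Thus $\nu_m$ is carried by a set disjoint from its nonzero integer translates. So INC holds, and Theorem \ref{thm1} applies.
\end{proof}

\section{\bf Proof of Theorem \ref{thm2}}\label{sec5}

We prove the necessity in a form that will also serve in Section \ref{sec6}.

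\begin{prop}\label{propNec}
Assume \eqref{eq:B} and $h_n=1$ for all $n$. If $\sigma=\delta_A*\nu_0$ is spectral for some finite set $A\subset\Q$, then INC holds.
\end{prop}

\subsection{\textit{The product structure}}
The first lemma is an instance of the uniformity principle of Dutkay and Lai \cite{DL}. We include a proof.

\begin{lem}\label{lemUnif}
Let $A\subset\R$ be finite and let $\rho$ be a compactly supported probability measure. If $\sigma=\delta_A*\rho$ is spectral, then the measures $\rho_a=\rho*\delta_a$, $a\in A$, are mutually singular.
\end{lem}

\begin{proof}
We may assume $\#A\ge2$. Let $g_a=d\rho_a/d\sigma$, so that $\sum_ag_a=\#A$. For a Borel set $E$, the coefficients of $g_a\one_{E+a}$ in an exponential basis have moduli independent of $a$. By Parseval's identity, $\int_Eg_a(y+a)\,d\rho(y)$ is independent of $a$. Thus $g_a(y+a)=g(y)$ $\rho$-almost everywhere, for a single function $g$. We must show that $E=\{g<\#A\}$ is $\rho$-null.

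Otherwise let $y_0=\min\operatorname{spt}(\rho|_E)$ and $a_0=\min A$, and let $\varepsilon$ be the smallest gap in $A$. There are $a\ne a_0$ and a set $Y\subset(-\infty,y_0+a_0+\varepsilon)$ with $\sigma(Y)>0$ on which both $g_{a_0}$ and $g_a$ are positive. Then $0<g_a<\#A$ on $Y$, so $\rho(E\cap(Y-a))>0$. This is impossible, since $Y-a\subset(-\infty,y_0)$.
\end{proof}

For the rest of this section, assume the hypotheses of Proposition \ref{propNec} and let $\Lambda$ be a spectrum of $\sigma$. Put
$$A_n=A+P_n^{-1}\D_{0,n},\qquad\sigma_n=\delta_{A_n},\qquad V_n=L^2(\mu_{>n}).$$
Lemma \ref{lemUnif} applied to $(A,\nu_0)$ shows that the sum defining $A_n$ is direct, so $\sigma=\sigma_n*\mu_{>n}$. Applied to $(A_n,\mu_{>n})$, it gives an identification
$$L^2(\sigma)=L^2(\sigma_n)\otimes V_n,\qquad e_\lambda=e_\lambda\otimes e_\lambda.$$
In the same way, $L^2(\sigma_n)=L^2(\sigma_N)\otimes L^2(\delta_{\D_{N,n}/P_n})$ for $N<n$.

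\subsection{\textit{Reduction to rational frequencies}}
We use the following theorem of Schinzel \cite[Theorem 2]{Sch}. Let $F$ be a number field containing exactly $w_k$ roots of unity of order dividing $k$. If $y\in F^*$ and $X^k-y$ has abelian Galois group over $F$, then $y^{w_k}$ is a $k$th power in $F$.

\begin{lem}\label{lemKummer}
Let $\beta$ be irrational, and suppose that $e(\beta)$ lies in a number field $F$. Let $\K$ be obtained from $F$ by adjoining all roots of unity, and put $\K_n=\K(e(\beta/P_n))$. Then $P_n/[\K_n:\K]$ is bounded. Moreover, $[\K_n:\K_N]=P_{N,n}$ whenever $n>N$ and $N$ is large.
\end{lem}

\begin{proof}
By Kummer theory, $k=P_n/[\K_n:\K]$ is an integer and $e(\beta)$ is a $k$th power in $\K$. So $X^k-e(\beta)$ splits in the abelian extension $\K/F$. By Schinzel's theorem, $e(\beta)^w$ is a $k$th power in $F$, where $w$ is the number of roots of unity in $F$. The group $F^*$ modulo torsion is free abelian, and $e(\beta)$ is not a root of unity. Hence $k$ is bounded.

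Since $[\K_n:\K_{n-1}]\le p_n$, the integers $P_n/[\K_n:\K]$ are nondecreasing. They are therefore eventually constant, which is the second assertion.
\end{proof}

\begin{lem}\label{lemRational}
After a translation of $\Lambda$, there are $N_0$ and a nonzero $x\in L^2(\sigma_{N_0})$ such that $\langle x,e_\lambda\rangle=0$ for every $\lambda\in\Lambda\setminus\Q$.
\end{lem}

\begin{proof}
For $\alpha\in\R$ put $\Lambda_\alpha=\Lambda\cap(\alpha+\Q)$. Let $H_\alpha\subset L^2(\sigma)$ and $X_\alpha^n\subset L^2(\sigma_n)$ be the closed spans of $\{e_\lambda\}_{\lambda\in\Lambda_\alpha}$. Then $H_\alpha\subset X_\alpha^n\otimes V_n$.

\medskip
\noindent\textbf{Step 1: If $\beta=\alpha-\alpha'$ is irrational, then $X_\alpha^n\perp X_{\alpha'}^n$ for large $n$.}

Suppose that $\widehat{\delta_{\D_j}}(\xi/P_j)=0$ for some $\xi\in\beta+\Q$. Then $e(\xi/P_j)$ is algebraic of degree at most $Cp_j$. So $e(\beta)$ is algebraic, and Lemma \ref{lemKummer} with $F=\Q(e(\beta))$ applies. Since $\K(e(\xi/P_j))=\K_j$, it shows that $P_j/(Cp_j)$ is bounded in terms of $\beta$. This can happen for only finitely many $j$.

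Thus, for large $n$, $\widehat{\mu_{>n}}$ has no zero in $\beta+\Q$. The orthogonality of $\Lambda$ then forces $\widehat{\sigma_n}$ to vanish on $\Lambda_\alpha-\Lambda_{\alpha'}$.

\medskip
\noindent\textbf{Step 2: Find the vector $x$.}

We may assume that $0\in\Lambda$. If $\Lambda\subset\Q$, there is nothing to prove. Otherwise fix an irrational $\alpha\in\Lambda$, and choose $m$ with $\widehat{\mu_{>m}}(\alpha)\ne0$. Let $f\in L^2(\sigma_m)$ be the indicator of one point. Then
$$|\langle f\otimes1,e_\lambda\rangle|=|\widehat{\mu_{>m}}(\lambda)|/\#A_m.$$
This is nonzero for $\lambda=\alpha$. For $\lambda\in\Lambda$ it can be nonzero only if $\lambda=0$ or $\widehat{\sigma_m}(\lambda)=0$. As $A_m\subset\Q$, the zeros of $\widehat{\sigma_m}$ lie in finitely many cosets $\beta+\Q$, each with $e(\beta)$ algebraic. So $f\otimes1$ belongs to a finite sum of spaces $H_\beta$, its $H_\alpha$-component is nonzero, and $e(\alpha)$ is algebraic.

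By Step 1, the corresponding spaces $X_\beta^N$ are mutually orthogonal for some $N>m$. The $H_\alpha$-component of $f\otimes1$ is then its projection onto $X_\alpha^N\otimes V_N$. It has the form $x_1\otimes1$, where $x_1$ is the projection onto $X_\alpha^N$ of a vector with entries $0$ and $1$. The entries of $x_1$ are algebraic, because $X_\alpha^N$ is spanned by vectors with algebraic entries.

Let $F$ be a number field containing these entries, $e(\alpha)$, and all $e(\alpha a)$ with $a\in A$. Apply Lemma \ref{lemKummer} to $\alpha$ and $F$, and choose $N_0\ge N$ with $[\K_n:\K_{N_0}]=P_{N_0,n}$ for all $n>N_0$. Put $x=x_1\otimes1\in L^2(\sigma_{N_0})$.

\medskip
\noindent\textbf{Step 3: Conjugate.}

Let $n>N_0$. Since $x\otimes1\in H_\alpha$, the vector $x\otimes1\in L^2(\sigma_n)$ lies in $X_\alpha^n$. Thus the vector with entries
$$x(t)\,e(-\alpha t)\,e(\alpha/P_n)^{-d},\qquad t\in A_{N_0},\ d\in\D_{N_0,n},$$
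lies in $e_{-\alpha}X_\alpha^n$. That space is spanned by vectors whose entries are roots of unity, so its algebraic points are permuted by $\operatorname{Gal}(\overline\Q/\K_{N_0})$. This group fixes $x(t)e(-\alpha t)$, and it multiplies $e(\alpha/P_n)$ by an arbitrary $P_{N_0,n}$th root of unity $\zeta$. Hence $x\otimes(\zeta^{-d})_d\in X_\alpha^n$ for all such $\zeta$.

The elements of $\D_{N_0,n}$ are distinct modulo $P_{N_0,n}$, so the vectors $(\zeta^{-d})_d$ span all functions on $\D_{N_0,n}$. Therefore $x\otimes y\in X_\alpha^n$ for every $y$.

Now let $\lambda\in\Lambda\setminus\Lambda_\alpha$. By Step 1, $e_\lambda\perp X_\alpha^n$ for large $n$. Taking $y=e_\lambda$ gives $\langle x,e_\lambda\rangle=0$. It remains to replace $\Lambda$ by $\Lambda-\alpha$ and $x$ by $e_{-\alpha}x$.
\end{proof}

We fix $\Lambda$, $N_0$ and $x$ as in the lemma. We may increase $N_0$, replacing $x$ by $x\otimes1$.

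\subsection{\textit{Dilation of the digit sets}}
Call an integer $k$ \emph{admissible for $\D_j$} if it is coprime to the order of every root of unity at which $\sum_{d\in\D_j}z^d$ vanishes. For $N>N_0$, the rational zeros of $\widehat{\sigma_N}$ have bounded denominators. So there is an integer $q=q(N)\ge1$ with $q\xi/P_N\in\Z$ for each rational zero $\xi$.

\begin{lem}\label{lemTwist}
Let $n>N>N_0$. For $N<j\le n$, let $d_j,d_j'\in\D_j$ and let $k_j$ be admissible for $\D_j$. Let $c\in\Z$ satisfy $\nu_n\not\perp\nu_n*\delta_c$, and put
$$t=\sum_{N<j\le n}\frac{k_j(d_j-d_j')}{P_j}+\frac c{P_n}.$$
Then $P_Nt\notin b'-b+q\Z$ whenever $b\ne b'$ belong to $\D_{N_0,N}$.
\end{lem}

\begin{proof}
Give $Z=\prod_{N<j\le n}\D_j$ the uniform measure and put $W=L^2(Z)\otimes V_n$, so that $L^2(\sigma)=L^2(\sigma_N)\otimes W$. For $\lambda\in\Lambda_0=\Lambda\cap\Q$ define
$$g_\lambda((z_j),y)=e_\lambda\Big(\sum_j\frac{k_jz_j}{P_j}+y\Big),\qquad\tilde e_\lambda=e_\lambda\otimes g_\lambda\in L^2(\sigma_N)\otimes W.$$
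If $\xi=\lambda-\lambda'$, then
$$\langle\tilde e_\lambda,\tilde e_{\lambda'}\rangle=\widehat{\sigma_N}(\xi)\,\widehat{\mu_{>n}}(\xi)\prod_{N<j\le n}\widehat{\delta_{\D_j}}(k_j\xi/P_j).$$
For $\lambda\ne\lambda'$, one of the factors vanishes when all $k_j=1$. By Galois conjugation it still vanishes for admissible $k_j$. So $\{\tilde e_\lambda\}_{\lambda\in\Lambda_0}$ is orthonormal. Let $\widetilde H$ be its closed span, and define unitary operators on $\widetilde H$ by $U(s)\tilde e_\lambda=e(-\lambda s)\tilde e_\lambda$.

For $b\in\D_{N_0,N}$ let $x_b=x\otimes\one_{\{b/P_N\}}\in L^2(\sigma_N)$. Let $w=\one_{\{z\}}\otimes v$ with $z\in Z$ and $v\in V_n$. Then $\langle x_b\otimes w,e_\lambda\rangle$ vanishes for $\lambda\in\Lambda\setminus\Lambda_0$. For $\lambda\in\Lambda_0$ it has the same modulus as $\langle x_b\otimes w,\tilde e_\lambda\rangle$. Parseval's identity for $\Lambda$ now gives $x_b\otimes w\in\widetilde H$. Thus the mutually orthogonal spaces $x_b\otimes W$ lie in $\widetilde H$. Comparing coefficients, we find
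\begin{equation}\label{eq:U1}
U\big((b'-b)/P_N\big)(x_b\otimes W)=x_{b'}\otimes W.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $x_b\otimes W$. The entry $\langle\Pi\tilde e_\lambda,\tilde e_{\lambda'}\rangle$ is a multiple of $\langle g_\lambda,g_{\lambda'}\rangle$. It can therefore be nonzero only if $\lambda=\lambda'$ or $\widehat{\sigma_N}(\lambda-\lambda')=0$. So $\Pi$ commutes with $U(q/P_N)$, and
\begin{equation}\label{eq:U2}
U(s)(x_b\otimes W)=x_b\otimes W\qquad\text{for }s\in(q/P_N)\Z.
\end{equation}

By the assumption on $c$, there is a nonzero positive measure $\rho$ such that both $\rho$ and $\rho*\delta_{c/P_n}$ are dominated by $\mu_{>n}$. Let $v'$ and $v$ be their respective densities. Put $w=\one_{\{(d_j)\}}\otimes v$ and $w'=\one_{\{(d_j')\}}\otimes v'$. Then $\langle w,g_\lambda\rangle=e(-\lambda t)\langle w',g_\lambda\rangle$, so
$$U(t)(x_b\otimes w')=x_b\otimes w\ne0.$$
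If $P_Nt\in b'-b+q\Z$, then \eqref{eq:U1} and \eqref{eq:U2} place the left side in $x_{b'}\otimes W$. This space is orthogonal to $x_b\otimes W$, a contradiction.
\end{proof}

\subsection{\textit{Completion of the proof}}

\begin{proof}[\bf Proof of Proposition \ref{propNec}]
Suppose that INC fails. Take $m$, $\omega=(d_j)$, $\omega'=(d_j')$, $u_j$ and $c_j$ from Lemma \ref{lemPartner}. We shall contradict Lemma \ref{lemTwist} with $c=c_n$.

\medskip
\noindent\textbf{Step 1: Choose $N$, $b$ and $b'$.}

For a prime $\ell$, let $\ell^*$ be the least power of $\ell$ exceeding $2C$. Let $Q$ be the product of the numbers $\ell^*$ over the primes $\ell\le2C$ that divide only finitely many $p_j$. Increase $N_0$ so that $N_0\ge m$ and $\gcd(p_j,Q)=1$ for $j>N_0$.

Let $R_j$ be the image of $\D_{N_0,j}$ in $\Z/Q\Z$. Since $R_j=p_jR_{j-1}+\D_j$, the numbers $\#R_j$ are nondecreasing, hence eventually constant. From then on, $R_j=p_jR_{j-1}$ and $R_j+d=R_j$ for all $d\in\D_j$, because $0\in\D_j$. Multiplication by a unit preserves every subgroup of $\Z/Q\Z$, so these sets $R_j$ all have the same stabilizer. The stabilizer contains $\D_j$ for all large $j$. As $h_n\equiv1$, it is the whole group, and so is $R_j$.

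Going one level further, we find $N$ such that every residue class modulo $Q$ contains at least two elements of $\D_{N_0,N}$. Choose $b\ne b'$ in $\D_{N_0,N}$ such that
$$a:=b'-b-c_N\quad\text{is divisible by }Q.$$
Let $q=q(N)$. By \eqref{eq:carry}, $\sum_{N<j\le n}u_jP_{j,n}=c_NP_{N,n}-c_n$. Hence the relation $P_Nt\in b'-b+q\Z$ is equivalent to
\begin{equation}\label{eq:cong}
\sum_{N<j\le n}(k_j-1)u_jP_{j,n}\equiv aP_{N,n}\pmod{qP_{N,n}}.
\end{equation}

\medskip
\noindent\textbf{Step 2: Solve \eqref{eq:cong} locally.}

Fix a prime $\ell\mid q$, with valuation $v_\ell$. We claim that, for all large $n$, there are $\ell$-adic units $k_j$ making the two sides of \eqref{eq:cong} equal. There are three cases.

\emph{Case 1: $\ell\mid p_j$ for some $j>N$.} Then either $\ell>2C$, or $\ell$ divides infinitely many $p_j$. Since $0<|c_n|\le C$, in both situations $v_\ell(P_{N,n})>v_\ell(c_n)$ for large $n$. Take all the $k_j$ equal to
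$$1+\frac{aP_{N,n}}{c_NP_{N,n}-c_n}\equiv1\pmod\ell.$$

\emph{Case 2: $\ell\nmid p_j$ for all $j>N$, and $\ell\le2C$.} Then $\ell^*\mid a$. By Lemma \ref{lemPartner}(ii), there is $j>N$ with $\ell^*\nmid u_j$. Take $k_j=1+aP_{N,j}/u_j\equiv1\pmod\ell$, and let the other $k_i$ be $1$.

\emph{Case 3: $\ell\nmid p_j$ for all $j>N$, and $\ell>2C$.} By Lemma \ref{lemPartner}(ii), there are $j>i>N$ with $\ell\nmid u_iu_j$. As $\ell$ is odd, every $\ell$-adic integer is a sum of two units. So $k_iu_iP_{i,n}+k_ju_jP_{j,n}$ takes every value in $\Z_\ell$ as $k_i,k_j$ range over the units. Let the other multipliers be $1$.

\medskip
\noindent\textbf{Step 3: Conclude.}

Fix $n$ so large that the claim holds for all primes $\ell\mid q$. At a prime not dividing $q$, the choice $k_j=1$ solves \eqref{eq:cong}. The Chinese remainder theorem now provides integers $k_j$ which solve \eqref{eq:cong} and are coprime to any prescribed finite set of primes. In particular, they can be taken admissible. This contradicts Lemma \ref{lemTwist}.
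\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Lemma \ref{lemOverlap} gives (iii)$\Leftrightarrow$(iv), and Theorem \ref{thm1} gives (iii)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(i) is trivial. Finally, (i)$\Rightarrow$(iii) is Proposition \ref{propNec} with $A=\{0\}$.
\end{proof}

\section{\bf Common divisors and the absolutely continuous case}\label{sec6}

We need two known results. The first is the weak tiling theorem of Lev and Matolcsi \cite{LM}: if $S$ is a bounded spectral set, then there is a positive locally finite measure $\eta\ge\delta_0$ with $\one_S*\eta=1$ almost everywhere. The second is the Titchmarsh convolution theorem: two nonzero locally finite signed measures, both supported in a right half-line or both in a left half-line, have nonzero convolution.

When $h<\infty$ and $n$ is large, put $B_n=h^{-1}\D_{0,n}$ and $T_n'=h^{-1}T_n$, and let $\nu_n'$ be the law of $\pi_n/h$. These are the tails of the sequence in (a). The dilation of $\mu$ by $P_n/h$ is $\delta_{B_n}*\nu_n'$.

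\begin{lem}\label{lemTile}
Assume \eqref{eq:B}, $h<\infty$, {\rm(a)}, and $p_n=\#\D_n$ for large $n$. Then, for all large $n$, the following hold.

(i) $\nu_n'$ is Lebesgue measure on $T_n'$, and $T_n'$ tiles $\R$ by $\Z$.

(ii) If a locally finite measure $\eta\ge\sum_{b\in B_n}\delta_b$ satisfies $\one_{T_n'}*\eta=1$ almost everywhere, then $\eta=\sum_{k\in\Z}\delta_k$. In particular $B_n\subset\Z$.
\end{lem}

\begin{proof}
For large $j$, the set $h^{-1}\D_j$ is a complete residue system modulo $p_j$. So $\widehat{\nu_n'}$ vanishes on $\Z\setminus\{0\}$, which means that $\sum_k\nu_n'*\delta_k$ is Lebesgue measure. Together with (a) and Lemma \ref{lemOverlap}, this gives (i).

Fix a large $m$ and a Lebesgue density point $z$ of $T_m'$, and put $y=P_{m,n}z$. We have $P_{m,n}T_m'=h^{-1}\D_{m,n}+T_n'$. For large $n$, this set covers $[y-3C,y+3C]$ apart from a set of measure less than $1$. The sets $k+T_n'\subset[k,k+C]$ have measure $1$ and are essentially disjoint. Hence every integer in $[y-3C,y+2C]$ lies in $h^{-1}\D_{m,n}\subset B_n$.

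The corresponding tiles already cover $[y-2C,y+2C]$. So $\eta$ has no further mass in $[y-2C,y+C]$, and
$$\eta-\sum_{k\in\Z}\delta_k=\eta_-+\eta_+,$$
where $\eta_-$ is supported in $(-\infty,y-2C]$ and $\eta_+$ in $[y+C,\infty)$. The functions $\one_{T_n'}*\eta_\pm$ have disjoint supports and sum to zero, so both vanish. By Titchmarsh's theorem, $\eta_\pm=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
(i) Choose $J$ with $h_J>2C$. This number divides all differences of digits beyond level $J$. By Lemma \ref{lemPartner}(ii), INC cannot fail, and Theorem \ref{thm1} applies.

(ii) If $\mu$ is spectral, then so is $\delta_{B_m}*\nu_m'$, and Proposition \ref{propNec} gives (a). Conversely, assume (a) and (b), and take $m$ large. The pair $(P_m,B_m)$, followed by the pairs $(p_n,h^{-1}\D_n)$ with $n>m$, comes from a sequence of Hadamard triples. This sequence satisfies \eqref{eq:B} and INC, and it generates the dilation of $\mu$ by $1/h$. Apply Theorem \ref{thm1}.

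(iii) For large $n$ we have $h_{n-1}(p_n-1)\le\max\D_n\le Cp_n$, so $h<\infty$. By (ii), it only remains to derive (b) from spectrality. Condition (a) holds. For large $n$, Lemmas \ref{lemUnif} and \ref{lemTile}(i) show that $\delta_{B_n}*\nu_n'$ is the normalized Lebesgue measure on $S=B_n+T_n'$, the pieces being essentially disjoint. Let $\eta$ be given by the weak tiling theorem for $S$. Lemma \ref{lemTile}(ii), applied to $\sum_{b\in B_n}\delta_b*\eta$, gives $B_n\subset\Z$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corDBC}]
If $p_n>\#\D_n$ infinitely often, use Theorem \ref{thmB}. Otherwise $h<\infty$, and Theorem \ref{thmB} shows that $\nu_n'$ has a spectrum in $\Z$ for all large $n$. So (a) holds by Theorem \ref{thm1}, and Theorem \ref{thm3}(iii) gives the first assertion.

Now let $p_n=\#\D_n$ for all $n$. If $\mu$ is spectral, then $B_n$ is a complete residue system modulo $P_n$ for large $n$. Hence $B_n+T_n'$ tiles by $P_n\Z$, and $\mu$ is the normalized Lebesgue measure on a tile.

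Conversely, suppose that $\mu$ is of this form. Then $\sum_{b\in B_n}\one_{T_n'+b}$ takes only one nonzero value, apart from a null set. Near the left end of its support this value is $1$, so the pieces are essentially disjoint. A tiling set containing $0$ can now replace $\eta$ in the preceding proof. This gives (b).
\end{proof}

\section{\bf Non-spectrality and the failure of equi-positivity}\label{sec7}

\begin{proof}[\bf Proof of Proposition \ref{propEx}]
Since $\D_n\equiv\{0,\dots,M_n-1\}\pmod{2M_n}$, we may take $L_n=2\{0,\dots,M_n-1\}$. The set $\D_n$ contains $0$, $2$ and $p_n+1$, so $\gcd\D_n=1$. Also $\max\D_n<\frac32p_n$ and $p_n\ge6$, whence $T_n\subset[0,\frac95]$. The support of $\mu$ has Lebesgue measure at most $2M_{0,n}/P_n=2^{1-n}$. Each point is covered by at most two cylinders of level $n$, so it has mass at most $2/M_{0,n}$. Thus $\mu$ is singularly continuous.

(i) Write the digits of $\omega,\omega'\in\Omega_m$ as $d_j=r_j+\epsilon_{r_j}p_j$ and $d_j'=r_j'+\epsilon_{r_j'}p_j$. If the two points are partners, then all carries are $\pm1$. By \eqref{eq:carry}, $p_j$ divides $r_j-r_j'+c_j$, whose modulus is at most $M_j$. Hence
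$$r_j'=r_j+c_j,\qquad c_{j-1}=\epsilon_{r_j}-\epsilon_{r_j'}=2\epsilon_{r_j}-1.$$
Conversely, these formulas define a partner of $\omega$ as soon as
$$0\le r_j+2\epsilon_{r_{j+1}}-1<M_j\qquad\text{for all }j>m.$$
Given $r_{j+1}$, exactly one value of $r_j$ violates this inequality. So $\omega$ has a partner with probability $\prod_{j>m}(1-1/M_j)$. By Lemma \ref{lemOverlap}, INC holds if and only if $\sum_j1/M_j=\infty$. Now apply Theorem \ref{thm2}.

(ii) Let $\|\cdot\|$ denote the distance to $\Z$. For small $\varepsilon>0$ put
$$s_n=\sup\{|\widehat{\nu_n}(\xi)|:\|\xi-\tfrac12\|\le\varepsilon\}.$$
Let $\|\xi-\frac12\|\le\varepsilon$, $x=\xi/p_n$ and $y=x+\frac12$. Then $\widehat{\nu_{n-1}}(\xi)=\widehat{\delta_{\D_n}}(x)\widehat{\nu_n}(x)$. Since $|e(\epsilon_r\xi)-(-1)^r|\le2\pi\varepsilon$,
$$|\widehat{\delta_{\D_n}}(x)|\le\frac{|\sin\pi M_ny|}{M_n|\sin\pi y|}+2\pi\varepsilon.$$
The number $2M_ny=\xi+M_n$ lies within $\varepsilon$ of $\frac12+\Z$. As $M_n\ge3$, the fraction is at most
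$$\frac{\sin(\pi/4+\pi\varepsilon/2)}{3\sin(\pi/12-\pi\varepsilon/6)},$$
which is less than $0.92$ at $\varepsilon=0$. Thus $|\widehat{\delta_{\D_n}}(x)|\le0.95$ when $\varepsilon$ is small. If $\|y\|>\varepsilon$, the fraction is also at most $1/(2M_n\varepsilon)$. If $\|y\|\le\varepsilon$, then $|\widehat{\nu_n}(x)|\le s_n$. Consequently
$$s_{n-1}\le\max\Big\{0.95\,s_n,\ \frac1{2M_n\varepsilon}+2\pi\varepsilon\Big\},$$
and so $\limsup_ns_n\le2\pi\varepsilon$. Letting $\varepsilon\to0$, we obtain $\sup_{k\in\Z}|\widehat{\nu_n}(\frac12+k)|\to0$. Hence no subsequence is equi-positive.
\end{proof}

For instance, $M_n=n+2$ gives a spectral measure with no equi-positive sequence of tails, while $M_n=n^2+2$ gives a measure that is not spectral.

\begin{thebibliography}{99}

\bibitem{AFL} L.-X. An, X.-Y. Fu and C.-K. Lai, \emph{On spectral Cantor-Moran measures and a variant of Bourgain's sum of sine problem}, Adv. Math. 349 (2019), 84--124.

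\bibitem{DHL} D. Dutkay, J. Haussermann and C.-K. Lai, \emph{Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DL} D. Dutkay and C.-K. Lai, \emph{Uniformity of measures with Fourier frames}, Adv. Math. 252 (2014), 684--707.

\bibitem{FS} X.-Y. Fu and Z.-J. Song, \emph{Rational spectra for finite Hadamard pairs and bounded spectral sets on the real line}, arXiv:2607.19858.

\bibitem{Fug} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{GH} K. Gr\"ochenig and A. Haas, \emph{Self-similar lattice tilings}, J. Fourier Anal. Appl. 1 (1994), 131--170.

\bibitem{JP} P. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{LW} I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

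\bibitem{LM} N. Lev and M. Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.

\bibitem{LMW} W. Li, J. J. Miao and Z. Wang, \emph{Spectrality of infinite convolutions and random convolutions}, arXiv:2206.07342.

\bibitem{LLZ} J. Liu, Z.-Y. Lu and T. Zhou, \emph{The spectrality of Cantor-Moran measure and Fuglede's Conjecture}, arXiv:2305.12135.

\bibitem{MZ} J. J. Miao and H. Zhao, \emph{Existence and spectrality of infinite convolutions generated by infinitely many admissible pairs}, arXiv:2312.16863.

\bibitem{MZ26} J. J. Miao and H. Zhao, \emph{Spectrality and eigen sets of infinite convolutions and random measures generated by admissible pairs}, arXiv:2608.25018.

\bibitem{Sch} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. 32 (1977), 245--274.

\bibitem{Str90} R. Strichartz, \emph{Fourier asymptotics of fractal measures}, J. Funct. Anal. 89 (1990), 154--187.

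\bibitem{Str00} R. Strichartz, \emph{Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. 81 (2000), 209--238.

\bibitem{Tij} R. Tijdeman, \emph{Decomposition of the integers as a direct sum of two subsets}, in Number Theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. 215, Cambridge Univ. Press, 1995, 261--276.

\end{thebibliography}

\end{document}
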